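\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{them}{Theorem}
\newtheorem{lemma}{Lemma}
\def\la{\langle}
\def\ra{\rangle}
\def\es{\emptyset}
\def\sd{\mathbin{\triangle}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\odd}{odd}

\title{Nonlinear correlation duality relations\\ for the planar Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When spins lie on several faces of a planar graph, the duality relations of King and Wu give only certain linear combinations of Potts correlation functions. We show that for $q=2$ the individual correlations are given by an explicit nonlinear formula in the dual correlations, for any number of faces. The formula needs three roots on each face that carries an odd number of the spins, and two roots do not suffice. If these faces are linked by three disjoint paths, it holds at generic couplings, and at all ferromagnetic couplings when there are just two such faces. We also determine all polynomial relations between the Ising correlations and their duals. For $q\neq1,2$ we prove the opposite: every polynomial relation follows from linear ones, and no correlation involving two faces is a function of the dual correlations.
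\end{abstract}

\section{Introduction}

Duality is one of the few exact tools that apply to the Potts model \cite{potts} on an arbitrary planar graph $G$. For the partition function it is a simple proportionality. For correlation functions its form depends on where the fixed spins, called roots, are placed.

If all roots lie on one face, each correlation function of $G$ can be expressed through those of a dual rooted graph $G^*$ \cite{wu,luwu}. King \cite{king} treated two faces, and King and Wu \cite{kw} constructed relations for any number $N$ of faces. For $N\ge2$ their relations involve only certain linear combinations of correlations. They do not give even the correlation of two spins on different faces. The problem of finding all duality relations was left open in \cite{kw}.

In this paper we allow the relations to be nonlinear, and we find that the answer depends sharply on $q$.
\begin{itemize}
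\item For $q=2$, \emph{individual} correlation functions on any number of faces are explicit algebraic functions of the dual correlations (Theorem 1). We give conditions on $G$ under which the formula applies, and show that the number of roots it requires is optimal (Theorem 2). We also find all polynomial relations (Theorem 3).
\item For $q>0$, $q\ne1,2$, there are no nonlinear relations beyond the consequences of linear ones. An individual correlation is determined by the dual correlations if and only if its roots lie on one face (Theorem 4).
\end{itemize}

The closest earlier result for $q=2$ is Perk's quadratic identity \cite{perk}. On any planar graph it relates a $2\times2$ determinant of two-point functions to a similar determinant on the dual; see also \cite{mpw,perkay}. That identity does not determine the entries of the determinant. Our starting observation is that with three roots on each face such identities can be solved, because a nonsingular $3\times3$ matrix is determined up to sign by its cofactors. A cubic identity involving three faces then extends the solution to all $N$.

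The Pfaffian structure that we use is classical \cite{kc,gbk}; modern accounts are \cite{cck,adtw}. Theorem 2(b) is a two-face analogue of a positivity theorem of Lis \cite{lis}. The proof of Theorem 4 uses a density lemma for Temperley--Lieb operators. Results of this kind appear in \cite{aael,kup}, and we give a direct proof that covers all $q\ne1,2$ at once.

Section 2 fixes notation. In Section 3 we prove two identities and derive the Ising duality from them. Section 4 treats the other values of $q$, and Section 5 gives examples.

\section{The setup}

\subsection{The rooted graph and its dual}

Let $G=(V,E)$ be a finite connected graph embedded in the sphere, with loops and multiple edges allowed. As in \cite{kw}, we single out $N\ge2$ \emph{external} faces which share no vertices. The boundary of the external face $f$ carries a set $R_f$ of $n_f\ge1$ roots, and $R=\bigcup_fR_f$.

Remove a small disc, the \emph{hole}, from each external face, and call the remaining surface $\Sigma$. Join each root to the rim of its hole by an arc, its \emph{leg}. The legs cut the face $f$ into $n_f$ sectors. The dual rooted graph $G^*$ has a vertex in each sector and in each non-external face, and an edge across each edge of $G$. The vertices in the sectors are the \emph{dual roots}. Fusing the dual roots of each face gives the ordinary dual $G^{(\rm D)}$.

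An edge $e=ij$ has Boltzmann weight $e^{K_e\delta(\sigma_i,\sigma_j)}$ with $K_e>0$. We put $v_e=e^{K_e}-1$, and the dual couplings are defined by $v_ev_e^*=q$. We write $v^S=\prod_{e\in S}v_e$, and similarly for other edge weights.

The numbers $n_f$ and the cyclic labelling of the roots are fixed throughout. A relation is \emph{universal} if it holds for all rooted graphs with these data and all couplings.

\subsection{The Fortuin--Kasteleyn representation}

For $S\subseteq E$ let $\kappa(S)$ be the number of components of $(V,S)$, and let $\pi(S)$ be the partition of $R$ into connected blocks. Let $S^*$ consist of the duals of the edges not in $S$. Put
\begin{equation}
J_{X,Y}=\sum_{S:\ \pi(S)=X,\ \pi(S^*)=Y}v^Sq^{\kappa(S)},\qquad Z=\sum_{X,Y}J_{X,Y}.
\end{equation}
The basic quantities of \cite{kw} are $F_X=\sum_{\pi(S)=X}v^Sq^{\kappa(S)-|X|}$ and their analogues $F_Y^*$ on $G^*$. They are related to the partial partition functions by M\"obius inversion. Euler's formula, applied as in Sections 2.2 and 3.2 of \cite{kw}, gives
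\begin{equation}\label{marg}
F_X=q^{-|X|}\sum_YJ_{X,Y},\qquad kF_Y^*=q^{-n(Y)}\sum_XJ_{X,Y}.
\end{equation}
Here $k=q^{|V|-|E|-1}v^E$, and $n(Y)$ is the number of clusters into which $Y$ links the external faces.

Let $A\subseteq R$, and let a colouring of $A$ have colour classes $X_A$. The probability of this colouring is the correlation function
\begin{equation}\label{corr}
P(X_A)=Z^{-1}\sum_{X,Y:\ X|_A\preceq X_A}q^{-|X|_A|}\,J_{X,Y},
\end{equation}
where $X|_A$ is the restriction of $X$ to $A$, and $\preceq$ denotes refinement. This formula defines $P(X_A)$ for all real $q>0$.

\subsection{The Ising correlation function}

For $q=2$ we denote the spins of $G$ by $\sigma=\pm1$ and those of $G^*$ by $\tau=\pm1$. The correlation functions are equivalent to the averages $\la\sigma_A\ra$, where $\sigma_A=\prod_{a\in A}\sigma_a$ and $A\subseteq R$ has even size. Let $\odd(A)$ be the set of faces $f$ for which $|A\cap R_f|$ is odd. We call $A$ \emph{balanced} if $\odd(A)=\es$. The letter $T$ always denotes a set of external faces of even size.

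Choose a small disc $O$ away from the graph, the legs and the holes. Join it to the rims by disjoint simple arcs $\gamma_f$ which avoid vertices and legs and cross edges transversally. From each root of $f$ draw a \emph{wire} along its leg, across the hole and alongside $\gamma_f$ to $O$, so that no two wires cross. Order $R$ by the arrival of the wires at $O$. Each $R_f$ is then an interval, listed in its order around $f$. The order of the faces can be prescribed at will.

Let $t_e=\tanh(K_e/2)=e^{-K_e^*}$. For $H\subseteq E$ let $\partial H$ be the set of vertices of odd degree in $H$. Let $H\cdot\gamma_T$ be the number of crossings of $H$ with the arcs $\gamma_f$, $f\in T$. Define
\begin{equation}
W_T(A)=\sum_{\partial H=A}(-1)^{H\cdot\gamma_T}\,t^H .
\end{equation}
The high-temperature expansion reads
\begin{equation}\label{high}
\la\sigma_A\ra=W_\es(A)/W_\es(\es).
\end{equation}

On the dual side, let $\tau_f$ be the spin of the dual root in whose sector $\gamma_f$ ends. Let $\partial\tau$ be the set of roots whose legs separate opposite dual spins. For balanced $A$ put
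\begin{equation}\label{defD}
D_T(A)=\Big\la\mathbf 1[\partial\tau=A]\prod_{f\in T}\tau_f\Big\ra^{*},
\end{equation}
the average being taken on $G^*$. \emph{Each $D_T(A)$ is a signed sum of correlation functions of $G^*$.} Conversely, by spin-flip symmetry and Fourier inversion, the $D_T(A)$ determine all of these correlation functions.

The domain walls of $\tau$ form an edge set $H$ with $\partial H=\partial\tau$, and the weight of $\tau$ is proportional to $t^H$. Every $H$ with balanced boundary in $R$ arises from exactly two configurations. Following the arcs from $O$ shows that $\prod_{f\in T}\tau_f=(-1)^{H\cdot\gamma_T}$. Hence
\begin{equation}\label{low}
D_T(A)/D_\es(\es)=W_T(A)/W_\es(\es)\qquad(A\text{ balanced}).
\end{equation}
The ratio $D_T(\es)/D_\es(\es)$ is the average of $\prod_{f\in T}\tau_f$ in the connected ferromagnet $G^{(\rm D)}$. So $D_T(\es)>0$.

For balanced $A$, equations (\ref{high}) and (\ref{low}) give the linear duality $\la\sigma_A\ra=D_\es(A)/D_\es(\es)$. Our problem is to find $\la\sigma_A\ra$ when $A$ is not balanced.

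\section{Correlation duality for $q=2$}

\subsection{First identity}

For $A\subseteq R$ of even size define
\begin{equation}
\Phi_T(A)=W_{T\sd\odd(A)}(A).
\end{equation}
This one function contains data from both graphs:
\begin{equation}\label{both}
\frac{\Phi_T(A)}{\Phi_\es(\es)}=
\begin{cases}
\la\sigma_A\ra&\text{if }\odd(A)=T,\\
D_T(A)/D_\es(\es)&\text{if }\odd(A)=\es.
\end{cases}
\end{equation}
Let $M=M^{(T)}$ be the skew matrix with $M_{ab}=\Phi_T(\{a,b\})/\Phi_T(\es)$ for $a<b$. Let $M_A$ be its principal submatrix on $A$.

\begin{lemma}
For any complex weights $t_e$ with $\Phi_T(\es)\ne0$,
\begin{equation}\label{wick}
\Phi_T(A)=\Phi_T(\es)\Pf M_A .
\end{equation}
\end{lemma}
Remark: This is a form of Wick's rule for order-disorder variables \cite{kc,cck,adtw}. We include a proof in order to fix the signs.

\medskip\noindent
Proof: Changing the signs of some $t_e$ reduces the statement to $T=\es$. The sign of $H$ in $\Phi_\es(A)$ is then $-1$ to the number of crossings between $H$ and the wires of $A$. Thus we are summing over sets of occupied edges and wires, even at every vertex, with a factor $-1$ for each occupied crossing.

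Map the complement of $O$ to a lower half-plane, with the wires ending in order on its boundary. Deform the picture so that all lines leave each vertex upwards, and regard local minima as vertices of degree two. Give each local maximum an independent indeterminate weight.

Sweep a horizontal line upwards, and attach anticommuting variables $\theta_i$ to the strands it meets, from left to right. Encode the sum over configurations below the line as $\sum_U\Psi(U)\theta_U$. Here $U$ is the set of occupied strands and $\theta_U$ is the ordered product. We claim that this element is always a scalar times the exponential of a quadratic form. There are three events to check.

A vertex multiplies the element by $\sum_{|U|\ \rm even}\theta_U=\exp(\sum_{i<j}\theta_i\theta_j)$, in the new variables. A crossing interchanges two adjacent variables, which produces the required sign. Finally, suppose that a maximum of weight $s$ joins strands $i$ and $i+1$. Write the element as
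\[
c\,\exp(Q+\theta_i\ell+\theta_{i+1}\ell'+\mu\,\theta_i\theta_{i+1}),
\]
with $Q$ quadratic and $\ell,\ell'$ linear in the other variables. The new element is the part free of $\theta_i,\theta_{i+1}$ plus $s$ times the coefficient of $\theta_i\theta_{i+1}$. This equals
\[
c\,e^Q(1+s\mu-s\ell\ell')=c\,(1+s\mu)\exp\Big(Q-\frac{s\,\ell\ell'}{1+s\mu}\Big),
\]
and the claim follows.

The coefficients of such an exponential are Pfaffians. After clearing denominators, (\ref{wick}) is therefore a polynomial identity in the weights of the maxima. Set one of these weights equal to $t_e$ on each edge $e$, and all the others equal to 1. Q.E.D.

\subsection{Second identity}

Fix $T\ne\es$, and suppose that $n_f\ge3$ for all $f\in T$. On each of these faces choose three roots $f1<f2<f3$, and call this triple $I_f$. For distinct $f_1,\dots,f_r\in T$ define
\begin{equation}
m_{f_1\cdots f_r}(i_1,\dots,i_r)=(-1)^{i_1+\cdots+i_r+r}\,
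\frac{D_T\big(\bigcup_s(I_{f_s}\setminus\{f_si_s\})\big)}{D_T(\es)},\qquad i_s\in\{1,2,3\}.
\end{equation}
Suppressing the indices $i_s$, form the connected parts
\begin{align}
C_{fg}&=m_fm_g-m_{fg},\\
C_{fgh}&=m_{fgh}-m_fm_{gh}-m_gm_{fh}-m_hm_{fg}+2m_fm_gm_h .
\end{align}
We regard $C_{fg}$ as a $3\times3$ matrix and $C_{fgh}$ as a trilinear form on $\mathbb R^3$. Both are computed from $G^*$ alone.

Let $B_{fg}$ be the $3\times3$ block $(M_{fi,gj})$ of $M$, so that $B_{gf}=-B_{fg}^{\sf T}$. We write $\cof B$ for the matrix of cofactors of $B$, and $[x]$ for the matrix of the map $y\mapsto x\times y$.

\begin{lemma}
For distinct $f,g,h\in T$,
\begin{align}
C_{fg}&=\cof B_{fg},\label{id2}\\
C_{fgh}(x,y,z)&=\tr\big([x]B_{fg}[y]B_{gh}[z]B_{hf}\big).\label{id3}
\end{align}
\end{lemma}
Remark: For $T=\{f,g\}$, the entries of (\ref{id2}) are a form of Perk's identity \cite{perk}.

\medskip\noindent
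Proof: By (\ref{both}) and Lemma 1, $m_{f_1\cdots f_r}(i_1,\dots,i_r)$ is the Pfaffian of $M$ on the ordered pairs of roots numbered $(i_s+1,i_s+2)$ on the faces $f_s$. The numbers are read modulo 3, and the sign in the definition of $m$ accounts for the reversed pair $(3,1)$. The order in which the pairs are listed is immaterial. Taking the connected part retains exactly those pairings which link all the faces.

For two pairs $(a,a')$, $(b,b')$ these contribute $-M_{ab}M_{a'b'}+M_{ab'}M_{a'b}$, which is minus a cofactor. This proves (\ref{id2}).

For three pairs $(a,a')$, $(b,b')$, $(c,c')$ there are eight linking pairings. Their sum is the antisymmetrization, within each pair, of the term $M_{a'b}M_{b'c}M_{ac'}=-M_{a'b}M_{b'c}M_{c'a}$. Since $[x]_{aa'}=-\sum_i\epsilon_{iaa'}x_i$, this sum is the trace in (\ref{id3}). Q.E.D.

\subsection{Correlation duality}

Choose a face $o\in T$ and write $C_g=C_{og}$ for $g\in T\setminus\{o\}$. Suppose that these matrices are invertible. Let $u_1,u_2,u_3$ be the standard basis of $\mathbb R^3$. For distinct $g,h\in T\setminus\{o\}$ define a $3\times3$ matrix by
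\begin{equation}\label{defQ}
Q^{gh}_{il}=C_{ogh}\big(u_i,\ C_g^{-1}u_j,\ C_h^{-1}(u_l\times u_j)\big),
\end{equation}
where $j$ is any index different from $i$ and $l$. Let $\Lambda$ be the skew matrix indexed by $T$ with
\begin{equation}
\Lambda_{og}=(C_g^{-1})_{11},\qquad
\Lambda_{gh}=\big(C_g^{-1}Q^{gh}(C_h^{-1})^{\sf T}\big)_{11}.
\end{equation}
The proof below shows that these definitions are consistent. Put $A_1=\{f1:f\in T\}$.

The sets $A$ with $\odd(A)=T$ are the sets $A_1\sd U$ with $U$ balanced. We collect them in a generating function. For each pair of consecutive roots on the same face introduce a new edge, with a variable weight $\lambda$. The last root of a face is not joined to the first. Each balanced $U$ is the boundary of exactly one set of new edges, whose weight we denote by $\lambda^U$. Put
\[
D^\lambda_T(A)=\sum_{U\ \rm balanced}\lambda^UD_T(A\sd U),
\]
and let $C_g^\lambda$ and $\Lambda^\lambda$ be formed from $D_T^\lambda$ in place of $D_T$.

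\begin{them}
If the matrices $C_g$ are invertible, then
\begin{equation}\label{main}
\Big\la\prod_{f\in T}\sigma_{f1}\Big\ra=\frac{D_T(\es)}{D_\es(\es)}\ |\Pf\Lambda|\prod_{g\in T\setminus\{o\}}\sqrt{\det C_g}\ .
\end{equation}
More generally, for all small real $\lambda$,
\begin{equation}\label{main2}
\sum_{U\ \rm balanced}\lambda^U\la\sigma_{A_1\sd U}\ra=\frac{D^\lambda_T(\es)}{D_\es(\es)}\ |\Pf\Lambda^\lambda|\prod_{g\in T\setminus\{o\}}\sqrt{\det C^\lambda_g}\ .
\end{equation}
Thus every $\la\sigma_A\ra$ with $\odd(A)=T$ is an explicit algebraic function of the correlation functions of $G^*$.
\end{them}
Remark: No assumption is made on the faces outside $T$, although $A$ may contain roots on them.

\medskip\noindent
Proof: Write $B_g=B_{og}$ and $d_g=\det B_g$. By (\ref{id2}),
\begin{equation}\label{solve}
d_g^2=\det C_g,\qquad B_g=d_g\,(C_g^{-1})^{\sf T}.
\end{equation}
In particular $B_g$ is invertible, so we may write $B_{gh}=B_g^{\sf T}QB_h$ for some matrix $Q$. Every $3\times3$ matrix satisfies $B[y]B^{\sf T}=[(\cof B)y]$. Hence (\ref{id3}) gives
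\[
C_{ogh}(x,C_g^{-1}y,C_h^{-1}z)=-\tr\big([x][y]Q[z]\big).
\]
If $x$ is orthogonal to $y$, then $[x][y]=yx^{\sf T}$, and the right side equals $x^{\sf T}Q(y\times z)$. Take $x=u_i$, $y=u_j$ and $z=u_l\times u_j$, so that $y\times z=u_l$. This shows that $Q=Q^{gh}$. Together with (\ref{solve}) we obtain
\[
M_{o1,g1}=d_g\Lambda_{og},\qquad M_{g1,h1}=d_gd_h\Lambda_{gh}.
\]
Lemma 1 now gives
\begin{equation}\label{signed}
\Phi_T(A_1)=\Phi_T(\es)\,\Pf\Lambda\,\prod_gd_g .
\end{equation}
The unknown signs of the $d_g$ enter only through their product. By (\ref{both}) the left side is a positive multiple of $\la\sigma_{A_1}\ra$, which is positive by (\ref{high}). Taking absolute values proves (\ref{main}).

The new edges can be drawn along the legs and rims, where they meet no arc $\gamma_f$. Adding them replaces $\Phi_T(A)$ by $\sum_U\lambda^U\Phi_T(A\sd U)$, and Lemma 1 applies to the enlarged graph. The derivation of (\ref{signed}) used only Lemma 1 and the nonvanishing of $\Phi_T(\es)$ and $\det C_g$. These conditions, and the positivity of both $\Phi_T(\es)$ and $\Phi_T(A_1)$, persist for small $\lambda$. This proves (\ref{main2}). Its right side is analytic at $\lambda=0$, and its Taylor coefficients are the individual correlations. Q.E.D.

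\subsection{Range of validity}

The hypothesis of Theorem 1 can be checked from the dual correlations. It also follows from a condition on the graph. A \emph{spike} at a root is a new edge, drawn along the leg, whose free end becomes the root.

\begin{them}
Suppose that for each $g\in T\setminus\{o\}$ there are three vertex-disjoint paths in $G$ from $I_o$ to $I_g$.
\begin{itemize}
\item[(a)] The matrices $C_g$ are invertible for all couplings outside the zero set of a nonzero polynomial in the $t_e$.
\item[(b)] If $T=\{o,g\}$, then $C_g$ is invertible for all positive couplings. When $o$ precedes $g$ we have $\det B_{og}<0$.
\end{itemize}
In the other direction, let $G$ be any rooted graph, and let $n_f\le2$ for some $f\in\odd(A)$.
\begin{itemize}
\item[(c)] After spikes are attached at the roots of $f$, their couplings can be varied so that $\la\sigma_A\ra$ changes while all correlation functions of $G^*$ stay fixed.
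\end{itemize}
\end{them}
Proof: (a) By (\ref{id2}) it is enough that $\det B_g\neq0$. The quantity $\Phi_T(\es)^3\det B_g$ is a polynomial in the $t_e$. If we set $t_e=0$ off the three paths, it becomes plus or minus the product of the weights along them. So it is not the zero polynomial.

(b) We may assume that $o$ precedes $g$, since $C_{go}=C_{og}^{\sf T}$. Write $I_o=\{1,2,3\}$. The pairings in $\Pf M_{I_o\cup I_g}$ with no pair inside $I_o$ contribute $-\det B_g$. Each other pairing has exactly one such pair. Sorting them by this pair and using Lemma 1, we get
\begin{equation}\label{four}
-\Phi_T(\es)^2\det B_g=\sum_{U\subseteq I_o,\ |U|\ \rm even}(-1)^{\mathbf 1[2\in U]}\ W_T(U)\,W_\es\big((I_o\setminus U)\cup I_g\big).
\end{equation}
We expand both factors in random currents \cite{ghs}. With $\beta_e=K_e/2$,
\[
W_T(U)\prod_e\cosh\beta_e=\sum_{\partial\nu=U}(-1)^{\nu\cdot\gamma_T}\prod_e\frac{\beta_e^{\nu_e}}{\nu_e!},
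\]
where $\nu$ assigns a nonnegative integer multiplicity to each edge. Group the terms of (\ref{four}) by the sum $\omega$ of the two currents, and regard $\omega$ as a multigraph. Up to a positive factor, the right side of (\ref{four}) becomes
\[
\sum_{\partial\omega=I_o\cup I_g}\ \prod_e\frac{\beta_e^{\omega_e}}{\omega_e!}
\sum_{H\subseteq\omega:\ \partial H\subseteq I_o}(-1)^{H\cdot\gamma_T+\mathbf 1[2\in\partial H]} .
\]
The sets $H$ in the inner sum form a group under symmetric difference, and the summand is a character of this group. The inner sum is therefore either zero or the order of the group. When $\omega$ consists of the three disjoint paths the group is trivial, and the term is positive. Hence $\det B_g<0$.

(c) Suppose that $n_f=2$, and let the spikes have weights $t',t''$. They are dual to two parallel edges between the dual roots of $f$, so the dual correlations depend on them only through $t't''$. But $A$ contains exactly one root of $f$, so $\la\sigma_A\ra$ is a positive multiple of just one of $t',t''$. Vary them with $t't''$ fixed. If $n_f=1$, the spike is dual to a loop, whose coupling has no effect on the dual correlations. Q.E.D.

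\subsection{The complete set of relations}

By (\ref{both}) and (\ref{wick}), all spin correlations of $G$ and $G^*$ are explicit rational functions of the parameters
\begin{equation}\label{params}
\Phi_T(\es)/\Phi_\es(\es)\quad(T\ne\es),\qquad M^{(T)}_{ab}\quad(\text{all }T,\ a<b).
\end{equation}
In this subsection the numbers $n_f\geq1$ are arbitrary.

\begin{them}
There is a rooted graph on which the parameters (\ref{params}) are algebraically independent functions of the couplings. Hence a polynomial relation between the spin correlations of $G$ and $G^*$ is universal if and only if it becomes an identity when (\ref{both}) and (\ref{wick}) are substituted, with (\ref{params}) as independent variables.
\end{them}
Proof: We first allow edges to cross, with a factor $-1$ for each occupied crossing. The parities of the crossings of a curve with the arcs $\gamma_f$ define its class $\eta$ in the group $\mathbb Z_2^N/\la(1,\dots,1)\ra$. The characters of this group are $\eta\mapsto(-1)^{\eta\cdot T}$.

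For each pair $a<b$ and each class $\eta$, draw an edge of class $\eta$ from $a$ to $b$, with weight $t_{ab,\eta}$. For each $\eta\ne0$, draw a loop of class $\eta$ at a new vertex, with weight $t_\eta$. Every class can be reached by detours around the holes and their legs. To first order in the weights,
\[
M^{(T)}_{ab}=\sum_\eta\pm(-1)^{\eta\cdot T}t_{ab,\eta},\qquad
\frac{\Phi_T(\es)}{\Phi_\es(\es)}=1+\sum_{\eta\ne0}\pm\big((-1)^{\eta\cdot T}-1\big)t_\eta,
\]
where the signs $\pm$ do not depend on $T$. The character table is invertible, and hence so is the matrix $((-1)^{\eta\cdot T}-1)_{T\neq\es,\,\eta\ne0}$. The Jacobian at $t=0$ is therefore invertible, and the parameters are algebraically independent.

We remove the crossings by a crossover gadget, as in matchgate theory \cite{cg}. Replace each crossing by a wheel whose four rim vertices receive the four strands. Give the rim edges weight $i=\sqrt{-1}$ and the spokes weight $s$. Give one piece of each original edge its original weight, and the other pieces weight 1.

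As $s\to\infty$, the leading terms have all four spokes occupied. The sum over rim edges is then $2i^2=-2$ if no strand, or two opposite strands, are occupied. It is $i+i^3=0$ for two adjacent strands, and $1+i^4=2$ for all four. After division by $-2s^4$, the wheel thus tends to the signed crossing.

Finally, attach spikes of weight 1 to the roots. Add edges of weight 0 to join the new roots in a cycle around each hole and to make the graph connected. A polynomial relation among the parameters of this rooted graph at positive couplings would hold for complex weights too. It would then hold in the limit, which we have excluded. Q.E.D.

\section{Correlation duality for $q\ne2$}

\subsection{Networks in a disc}

A \emph{network} is a graph embedded in a disc and meeting its boundary in vertices $1,\dots,n$, where $n\geq2$. Let $\mathcal V$ be the complex vector space whose basis is the set of noncrossing partitions of these vertices. The \emph{response} of the network is
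\[
\sum_Sv^Sq^{\kappa_0(S)}\rho(S)\in\mathcal V .
\]
Here $\rho(S)$ is the partition induced by $S$, and $\kappa_0(S)$ counts the components which miss the boundary. The network without edges has response $w_0$, the partition into singletons.

Define operators $p_1,\dots,p_{2n-1}$ on $\mathcal V$ as follows. The operator $p_{2i}$ merges the blocks of $i$ and $i+1$. The operator $p_{2i-1}$ makes $i$ a singleton, with a factor $1/q$ unless it was one already. They satisfy the Temperley--Lieb relations
\begin{equation}\label{TL}
p_j^2=p_j,\qquad p_jp_{j\pm1}p_j=q^{-1}p_j,\qquad p_ip_j=p_jp_i\quad(|i-j|\ge2).
\end{equation}
Adding an edge between $i$ and $i+1$ multiplies the response by $1+vp_{2i}$. A spike at $i$ multiplies it by $v+qp_{2i-1}$, and a loop by $1+v$.

\begin{lemma}
If $q\ne0,1,2$, there is a network whose responses, as the couplings range over $\mathbb C$, are Zariski dense in $\mathcal V$.
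\end{lemma}
Proof: Let $\mathcal G\subseteq GL(\mathcal V)$ be generated by the nonzero scalars and the subgroups $\{1+xp_j:x\ne-1\}$. A group generated by closed connected subgroups is closed and connected, and it is a finite product of them \cite[Section 7.5]{hum}. So the responses of a single network are dense in the orbit $\mathcal Gw_0$. It remains to show that $\mathfrak gw_0=\mathcal V$, where $\mathfrak g$ is the Lie algebra of $\mathcal G$.

Write $\bar p=1-p$. The algebra $\mathfrak g$ contains every $p_j$. If $p=p_j$ and $y\in\mathfrak g$, then
\begin{equation}\label{split}
py\bar p,\qquad\bar pyp,\qquad pyp+\bar py\bar p
\end{equation}
lie in $\mathfrak g$, being the eigencomponents of $y$ under ${\rm ad}\,p$. We claim that
\[
y_r=p_1p_3\cdots p_{2r-1}\,p_{2r}\,\bar p_{2r-1}\in\mathfrak g\qquad(1\le r\le n-1).
\]
For $r=1$ this follows from (\ref{split}). Assume it for some $r\le n-2$. Write $a,b,c,d$ for $p_{2r-1},p_{2r},p_{2r+1},p_{2r+2}$, and let $\Pi=p_1p_3\cdots p_{2r-3}$, which commutes with all four. Then $y_r=\Pi ab\bar a$.

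By (\ref{TL}) we have $cy_rc=0$ and $c(\bar aba)c=0$. So (\ref{split}) shows that $\mathfrak g$ contains
\[
s=\Pi\,a\bar c\,b\,\bar a\bar c,\qquad s'=\bar a\bar c\,b\,a\bar c,\qquad x=cd\bar c .
\]
We have $b\bar a\bar cb=(1-2/q)b+bacb$ and $a\bar c\,b\,ac=0$. Therefore $ss'=q^{-1}(1-2/q)\,\Pi a\bar c$. Also $sx=s'x=0$, because $\bar cc=0$. Hence
\begin{equation}\label{key}
[[x,s],s']=xss'=\frac{q-2}{q^2}\ y_{r+1}.
\end{equation}
Since $q\ne2$, this proves the claim.

The operator $y=y_{n-1}$ makes every vertex a singleton. Thus $yw=\ell(w)w_0$ for a linear form $\ell$. This form is nonzero, because $\ell(p_{2n-2}w_0)=q^{-1}(1-q^{-1})$.

Next, the orbit $\mathcal Gw_0$ spans $\mathcal V$. Indeed, its span is invariant under all $p_j$. Any noncrossing partition can be built from $w_0$ by treating its blocks in order of their least elements: merge the interval spanned by the block, and then detach the points which do not belong to it.

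For $g\in\mathcal G$ we have $gyg^{-1}\in\mathfrak g$, so $\ell(g^{-1}w_0)\,gw_0\in\mathfrak gw_0$. The function $\ell(g^{-1}w_0)$ does not vanish identically, so it is nonzero on a dense subset of the connected group $\mathcal G$. It follows that $gw_0\in\mathfrak gw_0$ for all $g$, and hence $\mathfrak gw_0=\mathcal V$. Q.E.D.

\subsection{Form of duality relations}

Identify each root with the foot of its leg, and each dual root with the adjoining arc of the rim. A \emph{drawing} is a finite graph embedded in $\Sigma$ which meets the rims exactly in the feet. Its components define a partition $X$ of the roots, and the components of its complement define a partition $Y$ of the dual roots.

Let $\mathcal P$ be the finite set of pairs $(X,Y)$ obtained in this way. The drawing formed by $V$, $S$ and the legs has the pair $(\pi(S),\pi(S^*))$. So the numbers $J_{X,Y}$ form a vector $J\in\mathbb R^{\mathcal P}$.

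\begin{them}
Let $q>0$ and $q\ne1,2$.
\begin{itemize}
\item[(a)] There is a rooted graph $G_0$ for which the values of $J$ at positive couplings contain a nonempty open subset of $\mathbb R^{\mathcal P}$.
\item[(b)] Every universal polynomial relation among the $F_X$ and $kF_Y^*$ lies in the ideal generated by the universal linear relations.
\item[(c)] Let $A\subseteq R$ meet at least two faces, and let $X_A$ be any partition of $A$. There are two sets of positive couplings on $G_0$ which give the same dual correlation functions but different values of $P(X_A)$.
\end{itemize}
\end{them}
Remark: If $A$ lies on one face, then $P(X_A)$ is determined by the dual correlations. One fuses the dual roots of each other face and applies \cite{luwu}. So (c) is sharp.

\medskip\noindent
Proof: (a) Cut $\Sigma$ into a disc along $N-1$ disjoint arcs which join the rims and avoid the feet. Mark $L$ points on each cut. The boundary of the disc then carries $n=|R|+2L(N-1)$ marked points. A network on these points can be glued back to a graph in $\Sigma$.

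For an edge set $S$, the partition $\rho=\rho(S)$ determines $X$ and the number $c(\rho)$ of components which contain marked points. It also determines which boundary arcs of the disc are connected in the complement, and so it determines $Y$. Thus $J$ is the image of the response under the linear map
\[
\rho\mapsto q^{c(\rho)}\,\big(X(\rho),Y(\rho)\big).
\]

This map is onto $\mathbb C^{\mathcal P}$ when $L$ is large. To see this, choose for each pair in $\mathcal P$ a drawing transverse to the cuts, and let $L$ be at least the number of its crossings with any cut. Add isolated vertices to bring the number of points on each cut up to $L$, and move these points to the marked ones by an isotopy. Neither step changes the pair. Cutting the drawing gives the required $\rho$.

By Lemma 3 there is therefore a graph in $\Sigma$ for which the values of $J$ are Zariski dense. Attach a spike to each root, join the new roots in a cycle around each hole, and add edges until the graph is connected. Include a loop bounding an empty disc, so that the closure of the set of values of $J$ is a cone. Call the resulting rooted graph $G_0$. The previous values of $J$ are limits of rescaled new ones, as $v\to\infty$ on the spikes and $v\to0$ on the other new edges. So the values for $G_0$ are also dense.

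The real polynomial map $v\mapsto J$ thus has a Jacobian minor of size $|\mathcal P|$ which is not identically zero. This minor is nonzero at some positive $v$, and (a) follows from the implicit function theorem.

(b) By (\ref{marg}), the vector $(F_X,kF_Y^*)$ lies in the image of $\mathbb R^{\mathcal P}$ under a fixed linear map. By (a), its values contain an open subset of this image. A universal polynomial relation therefore vanishes on the whole image. The ideal of a linear subspace is generated by the linear forms which vanish on it.

(c) Choose $a,b\in A$ on different faces. Compare the drawing which has no edges with the drawing which has a single edge, from $a$ to $b$. An arc between two different rims does not separate $\Sigma$, so in both cases $Y$ has just one block.

Inside the open set of (a), add $\varepsilon$ to the coordinate of $J$ belonging to the second drawing, and subtract $\varepsilon$ from that belonging to the first. By (\ref{marg}) all $kF_Y^*$ are unchanged, and so is $Z$. By (\ref{corr}), $P(X_A)$ changes by
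\[
\varepsilon Z^{-1}q^{-|A|}(q\chi-1),
\]
where $\chi=1$ if $a,b$ lie in the same block of $X_A$, and $\chi=0$ otherwise. This is nonzero, since $q\ne1$. Q.E.D.

\medskip
The classifications in Theorems 3 and 4(b) also hold for the model of \cite{kw}, in which all edges have the same coupling $K>0$. Indeed, $r$ parallel edges act as one edge with coupling $rK$. A polynomial relation valid for all graphs with coupling $K$ thus holds on a Zariski dense set of edge-dependent couplings, and is universal. Theorem 4(b) reduces the search for polynomial dualities to a finite linear problem, whose solutions we do not list here.

\section{Examples}

\subsection{Two external faces, three roots each}

Let $T=\{f,g\}$ with $f$ before $g$, and suppose that three disjoint paths join $I_f$ to $I_g$. By (\ref{both}), (\ref{solve}) and Theorem 2(b), the nine two-point functions between the faces are
\begin{equation}\label{two}
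\la\sigma_{fi}\sigma_{gj}\ra=-\frac{D_T(\es)}{D_\es(\es)}\ \frac{(\cof C_{fg})_{ij}}{\sqrt{\det C_{fg}}}
\end{equation}
at all ferromagnetic couplings. The formula is unchanged if there are further roots or further external faces.

As a check, take the limit in which only three edges remain. Let them join $fi$ to $g(4-i)$ with weights $t_i$, and let them miss the arcs $\gamma_f,\gamma_g$. Put $\Delta=t_1t_2t_3$. Then $D_T(\es)=D_\es(\es)$ and $m_f=m_g=0$. The only nonzero entries of $C_{fg}$ are $-\Delta/t_i$, in the positions $(i,4-i)$. The determinant is $\Delta^2$, and the cofactor in position $(i,4-i)$ is $-\Delta t_i$. So (\ref{two}) gives $\la\sigma_{fi}\sigma_{g(4-i)}\ra=t_i$, as it should.

Some condition on the graph is unavoidable. If a bridge of $G$ separates the two faces, it is dual to a loop. Its weight then multiplies $\la\sigma_{fi}\sigma_{gj}\ra$ but has no effect on the dual correlations. In particular, no universal linear relation can replace (\ref{two}).

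\subsection{The case $N\le3$}

With at most three external faces, $\odd(A)$ has zero or two elements. Suppose that each pair of faces is joined by three vertex-disjoint paths between their roots. Then Theorems 1 and 2(b) express every Ising correlation function of $G$ through those of $G^*$, at all ferromagnetic couplings. This includes the uniform model at every temperature. For two roots on each face, the case of the examples worked out in \cite{kw}, Theorem 2(c) shows that no such formulas exist.

\subsection{An example with $N=4$}

Let $T=\{1,2,3,4\}$ and $o=1$. For one spin on each face, (\ref{main}) reads
\[
\Big\la\prod_{f=1}^4\sigma_{f1}\Big\ra=\frac{D_T(\es)}{D_\es(\es)}\,
\big|\Lambda_{12}\Lambda_{34}-\Lambda_{13}\Lambda_{24}+\Lambda_{14}\Lambda_{23}\big|\,
\sqrt{\det(C_2C_3C_4)} .
\]
Here Theorem 2(a) guarantees the formula only at generic couplings. The argument for Theorem 2(b) does not extend, because both factors in (\ref{four}) would carry signs. We do not know whether, for $|T|\geq4$, a connectivity condition ensures that the dual correlations determine $\la\sigma_A\ra$ at every ferromagnetic coupling.

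\begin{thebibliography}{99}
\bibitem{potts} R. B. Potts, Proc. Camb. Phil. Soc. {\bf 48} (1952) 106.
\bibitem{wu} F. Y. Wu, Duality relations for Potts correlation functions, Phys. Lett. A {\bf 228} (1997) 43.
\bibitem{luwu} W. T. Lu and F. Y. Wu, On the duality relation for correlation functions of the Potts model, J. Phys. A {\bf 31} (1998) 2823.
\bibitem{king} C. King, Two-dimensional Potts models and annular partitions, J. Stat. Phys. {\bf 96} (1999) 1071.
\bibitem{kw} C. King and F. Y. Wu, New correlation duality relations for the planar Potts model, arXiv:cond-mat/0102078.
\bibitem{perk} J. H. H. Perk, Quadratic identities for Ising model correlations, Phys. Lett. A {\bf 79} (1980) 3.
\bibitem{mpw} B. M. McCoy, J. H. H. Perk and T. T. Wu, Phys. Rev. Lett. {\bf 46} (1981) 757.
\bibitem{perkay} J. H. H. Perk and H. Au-Yang, Some recent results on pair correlation functions and susceptibilities in exactly solvable models, arXiv:math-ph/0606046.
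\bibitem{kc} L. P. Kadanoff and H. Ceva, Phys. Rev. B {\bf 3} (1971) 3918.
\bibitem{gbk} J. Groeneveld, R. J. Boel and P. W. Kasteleyn, Physica A {\bf 93} (1978) 138.
\bibitem{cck} D. Chelkak, D. Cimasoni and A. Kassel, Revisiting the combinatorics of the 2D Ising model, Ann. Inst. Henri Poincar\'e D {\bf 4} (2017) 309.
\bibitem{adtw} M. Aizenman, H. Duminil-Copin, V. Tassion and S. Warzel, Emergent planarity in two-dimensional Ising models with finite-range interactions, arXiv:1801.04960.
\bibitem{lis} M. Lis, The planar Ising model and total positivity, arXiv:1606.06068.
\bibitem{aael} D. Aharonov, I. Arad, E. Eban and Z. Landau, Polynomial quantum algorithms for additive approximations of the Potts model and other points of the Tutte plane, arXiv:quant-ph/0702008.
\bibitem{kup} G. Kuperberg, Denseness and Zariski denseness of Jones braid representations, Geom. Topol. {\bf 15} (2011) 11.
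\bibitem{ghs} R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. {\bf 11} (1970) 790.
\bibitem{cg} J.-Y. Cai and A. Gorenstein, Matchgates revisited, arXiv:1303.6729.
\bibitem{hum} J. E. Humphreys, \emph{Linear Algebraic Groups}, Springer, 1975.
\end{thebibliography}

\end{document}
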